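\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{dash}{\medskipamount}{\medskipamount}{\itshape}{}{\bfseries}{.---}{ }{}
\theoremstyle{dash}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\no}{\par\medskip\noindent\refstepcounter{lemma}(\textbf{\thelemma})\ }

\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title{A short proof of Druel's characterization of cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic zero and
$X$ is a \emph{normal} projective variety over $k$ with $\dim X=n\ge 2$. By a
\emph{foliation by curves} we mean a pair $(\eta,L)$, where $L$ is a line
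bundle and $\eta:\Omega^1_X\to L^{-1}$ is a nonzero map. The image of
$\eta\otimes L$ is an ideal of $\cO_X$, which defines the \emph{singular
locus} $Z(\eta,L)$.

Wahl proved that $X$ is a cone whenever $L$ is ample (\emph{see} \cite{Wa83},
Theorem~2). Druel obtained the same conclusion for singular foliations under a
weaker, numerical, hypothesis (\emph{see} \cite{Dr04}). This note gives a
short proof of his result.

\begin{theorem}[Druel]
Let $(\eta,L)$ be a foliation by curves on $X$ such that
$Z(\eta,L)\neq\emptyset$ and $L$ has positive degree on every curve of $X$.
Then $L\simeq\cO_X(Y)$ for an irreducible normal divisor $Y$, and $X$ is
obtained from $\PP_Y(\cO_Y\oplus\cO_Y(-Y))$ by contracting the section with
normal bundle $\cO_Y(-Y)$.
\end{theorem}

Druel's proof, the only one we know of the full statement, starts from the
algebraicity criterion of Bost \cite{Bo01} and Bogomolov--McQuillan
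\cite{BM16}. It then uses the Hilbert scheme, equivariant resolutions and
minimal models of surfaces, spaces of rational curves, bend-and-break, and the
Picard group of an infinitesimal neighbourhood. The later characterizations of
cones in higher rank (\emph{see} \cite{AD14}, \cite{Ho14}) assume ampleness
and also rely on the algebraicity criterion. The extension to strictly nef
subsheaves of higher rank in \cite{LOY20} assumes that $X$ is smooth.

We use none of these tools, nor Wahl's theorem. A single inequality for
Wronskians shows that the generic leaf is algebraic and that a singular point
forces its $L$-degree to be $1$. The leaves then form a $\PP^1$-bundle over
$X$ itself, away from codimension two. Comparing two sections of this bundle
shows that $L$ is ample and gives a derivation of its section ring, from which
the cone structure follows. For smooth varieties one recovers projective
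space.

\begin{corollary}
If in addition $X$ is smooth, then $(X,L)\simeq(\PP^n,\cO(1))$.
\end{corollary}

Apart from basic algebraic geometry, we quote two classical results.
\begin{itemize}
\item[(F)] \emph{Let $V$ be a projective scheme over a field, $A$ an ample
line bundle and $\mathcal F$ a coherent sheaf on $V$. There is an $a_0$ such
that $H^i(V,\mathcal F\otimes A^a\otimes N)=0$ for all $i>0$, all $a\ge a_0$
and all nef line bundles $N$} (\emph{see} \cite{Fu83}, Theorem~1, or
\cite{La04}, Theorem~1.4.35).
\item[(S)] \emph{A $k$-derivation of a finitely generated integral
$k$-algebra, extended to the fraction field, preserves the integral closure}
(\emph{see} \cite{Se66}).
\end{itemize}

Several ideas are borrowed. Bounding the Zariski closure of the formal flow by
counting sections is the method of \cite{Bo01} and \cite{BM16}. Our Wronskians
define Pereira's extactic divisors \cite{Pe01}, and their high order of
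vanishing along the singular locus is also exploited, in the study of entire
curves, in \cite{EC26}, \S12.2. The use of (S), and the computation on the
divisor $\Sigma$ in (\ref{vertex}), are adapted from \cite{Dr04}. Recognizing
a cone from a derivation of negative degree is Wahl's idea, and
Proposition~\ref{cone} is essentially his; we prove it by a degree count.

\section{The generic leaf}

\no Let $(\eta,L)$ be a foliation by curves on $X$ and put $K=k(X)$. A local
generator $\ell$ of $L$ determines a nonzero local derivation $D$ by
$\eta(df)=D(f)\,\ell^{-1}$. Replacing $\ell$ by $h\ell$ replaces $D$ by $hD$.
At a closed point $x\in Z(\eta,L)$ we have $D(\cO_{X,x})\subset\fm_x$, so $D$
preserves every power of $\fm_x$.

\no\label{leaf}Fix one such $D$ and regard it as a derivation of $K$. The ring
homomorphism
\[
\gamma:K\otimes_kK\longrightarrow K[[t]],\qquad
g\otimes f\longmapsto g\,e^{tD}f=g\sum_{i\ge0}\frac{t^i}{i!}D^if,
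\]
defines a morphism $\Spec K[[t]]\to X\times X$. Let $\Gamma$ be the closure of
its image, that is, the subvariety with generic point $\ker\gamma$. It
dominates both factors. The \emph{generic leaf} is the generic fibre
$C\subset X_K$ of the first projection $\Gamma\to X$.

The function field of $C$ is a subfield of $K((t))$, strictly larger than $K$
because $D\ne0$. As $K$ is algebraically closed in $K((t))$, the $K$-scheme
$C$ is geometrically integral and has positive dimension.

Since $\gamma\circ(1\otimes D)=\partial_t\circ\gamma$, the ideal $\ker\gamma$
is stable under $1\otimes hD$ for all $h\in K$. Hence all the local
derivations of the foliation, acting on the second factor of $X\times X$,
preserve the ideal of $\Gamma$.

\section{Wronskians}

\no Fix a very ample line bundle $A$ on $X$. For a line bundle $M$ on $X$, put
$\deg M=M\cdot A^{n-1}$ and let $r(M)$ be the rank of the restriction map
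\[
H^0(X,M)\otimes_kK=H^0(X_K,M_K)\longrightarrow H^0(C,M_{|C}).
\]
A nonzero section $w$ of $M$ that lies in $\fm_x^\nu M$ at a closed point $x$
forces $\deg M\ge\nu$. Indeed, $n-1$ general members of $|A|$ through $x$ cut
out a curve through $x$, and $w$ vanishes identically on none of its
components.

\begin{lemma}\label{wronskian}
Suppose that $r=r(M)>0$. Then $\deg M\ge\frac{r-1}2\deg L$. If
$x\in Z(\eta,L)$ is a closed point and $c_j=\dim_k\cO_{X,x}/\fm_x^j$, then for
every $j\ge1$
\[
\deg M-\frac{r-1}{2}\deg L\ \ge\ j\Bigl(1-\frac{c_j}{r}\Bigr).
\]
\end{lemma}

\begin{proof}
Choose $s_1,\dots,s_r\in H^0(X,M)$ whose restrictions to $C$ are linearly
independent over $K$. Where $L$ and $M$ are trivialized, write $s_i$ as a
function $f_i$ and put
\[
W=\det\bigl(D^af_i\bigr)_{0\le a<r,\ 1\le i\le r}.
\]
Replacing the $f_i$ by $gf_i$ and $D$ by $hD$ multiplies this matrix by a
triangular matrix with diagonal entries $gh^a$. So the local determinants glue
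to a section
\[
W\in H^0\bigl(X,M^{r}\otimes L^{-r(r-1)/2}\bigr).
\]
Since $\Spec K[[t]]$ dominates $C$, the series $e^{tD}f_i$ are linearly
independent over $K$. Their ordinary Wronskian with respect to $t$ is
therefore nonzero. It equals $e^{tD}W$, so $W\neq0$. This gives the first
inequality, and also the second when $r\le c_j$.

Suppose $r>c_j$. After an invertible $k$-linear change of the $s_i$, at least
$r-c_j$ of them lie in $\fm_x^jM$. As $D$ preserves $\fm_x^j$, the
corresponding columns have all their entries in $\fm_x^j$. Thus $W$ vanishes
at $x$ to order at least $j(r-c_j)$, and
$r\deg M-\frac{r(r-1)}2\deg L\ge j(r-c_j)$.
\end{proof}

\begin{proposition}\label{degree}
Suppose that $L$ is nef and $\deg L>0$. Then $C$ is a curve. If
$Z(\eta,L)\neq\emptyset$, then $L\cdot C\le1$.
\end{proposition}

\begin{proof}
For large $m$, $r(A^m)$ is given by the Hilbert polynomial of $C$. It is
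$O(m)$ by Lemma~\ref{wronskian}, so $\dim C=1$.

Suppose that $x\in Z(\eta,L)$ and $L\cdot C\ge2$. Nefness is preserved by
field extension, so (F) applies on $X_K$ to the ideal sheaf of $C$ and the
powers of $L$. Hence there is an $a$ such that the restriction map for
$M_m=A^a\otimes L^m$ is surjective for all $m\ge0$. We take $a$ large enough
that also $\chi(C,A^a)\ge1$. By Riemann--Roch,
\[
r(M_m)=h^0(C,M_m)\ \ge\ \chi(C,A^a)+m\,L\cdot C\ \ge\ 2m+1.
\]
Lemma~\ref{wronskian} now gives, for all $j$ and $m$,
\[
a\deg A=\deg M_m-m\deg L\ \ge\ j\Bigl(1-\frac{c_j}{2m+1}\Bigr).
\]
Fixing $j>a\deg A$ and letting $m\to\infty$ gives a contradiction.
\end{proof}

\section{Cones}

\begin{proposition}\label{cone}
Let $L$ be an ample line bundle on $X$ and $R=\bigoplus_{m\ge0}H^0(X,L^m)$.
Let $\delta$ be a $k$-derivation of $R$ of degree $-1$ whose extension to
fractions is nonzero on $K$. Then $R$ is a polynomial ring $S[y]$, with
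$S=\ker\delta$ and $y\in R_1$, and the divisor $Y$ of $y$ satisfies the
conclusions of the theorem.
\end{proposition}

\begin{proof}
Take $m$ such that $L^m$ is very ample, and a basis $s_0,\dots,s_N$ of $R_m$.
The ratios $s_i/s_0$ generate $K$, so one of the sections
$s_0\delta s_i-s_i\delta s_0$ is nonzero at some closed point $z$. Trivialize
the fibre of $L$ at $z$. Then
\[
s\longmapsto\sum_{j\ge0}\frac{t^j}{j!}\,(\delta^js)(z)
\]
is a homomorphism of $k$-algebras $R\to k[t]$; the sums are finite because
$\delta$ lowers degrees. The images $g_0,\dots,g_N$ of the $s_i$ therefore
satisfy the equations of $X\subset\PP^N$. They define a morphism
$g:\PP^1\to X$, which is nonconstant by the choice of $z$. Consequently
\[
\max_i\deg g_i\ \ge\ \deg g^*L^m\ \ge\ m .
\]
So $\delta^ms_i\in R_0=k$ is nonzero for some $i$, and
$y=\delta^{m-1}s_i/\delta^ms_i\in R_1$ satisfies $\delta y=1$.

If $\delta^{j+1}s=0$, then $\delta^js\in S$ and $\delta^j$ kills
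$s-(\delta^js)\,y^j/j!$. By induction on $j$ we get $R=S[y]$. Moreover $y$ is
transcendental over $S$, since $\delta$ acts as $\partial/\partial y$. The ring
$R$ is a normal domain, hence so is $S$. Thus $Y=\Proj R/(y)=\Proj S$ is
integral and normal, and $L\simeq\cO_X(Y)$.

It remains to recall why the cone $X=\Proj S[y]$ is the stated contraction.
Its vertex $v$ is the point of $X\setminus Y=\Spec S$ defined by $S_+$. The
complement of $v$ is covered by the affine open sets $X_s=\{s\ne0\}$, with
$s\in S_+$ homogeneous, and
\[
\cO(X_s)=\bigoplus_{i\ge0}S[1/s]_{-i}\,y^i
\simeq\bigoplus_{i\ge0}H^0(Y\cap X_s,L^{-i}_{|Y}).
\]
So $X\setminus\{v\}=\Spec_Y\bigoplus_{i\ge0}L_{|Y}^{-i}$. This is one of the
two standard charts of $Q=\PP_Y(\cO_Y\oplus\cO_Y(-Y))$. Its complement in $Q$
is the zero section of the other chart $\Spec_Y\bigoplus_{i\ge0}L_{|Y}^{i}$,
and has normal bundle $\cO_Y(-Y)$. The restriction
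$S\to\bigoplus_{i\ge0}H^0(Y,L_{|Y}^i)$ maps this second chart to $\Spec S$,
compatibly with the first. The resulting morphism $Q\to X$ contracts the
section to $v$ and is an isomorphism elsewhere.
\end{proof}

\section{Proof of the results}

\no Assume the hypotheses of the theorem. By Proposition~\ref{degree}, $C$ is
a curve and $L\cdot C\le1$. Let $P$ be the normalization of $\Gamma$, with
projections $p,q:P\to X$. The map $q$ is finite on each fibre of $p$, so
$q^*L$ has positive degree on every curve in such a fibre. By (\ref{leaf}) and
(S), the local derivations $1\otimes D$ lift to $P$. They kill functions
pulled back by $p$, and so define a nonzero map on the relative differentials
of $p$,
\[
\theta:\Omega^1_{P/X}\longrightarrow q^*L^{-1},\qquad
\theta(d\,q^*f)=q^*\eta(df).
\]
The dominant morphism $\Spec K[[t]]\to\Gamma$ also lifts to $P$, because
$K[[t]]$ is normal. Setting $t=0$ gives a rational map
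$\sigma:X\dashrightarrow P$ with $p\sigma=q\sigma=\mathrm{id}$.

Call an open subset of $X$ \emph{big} if its complement has codimension at
least two. As $X$ is normal, sections of line bundles extend from big open
sets to $X$, and any rational map from $X$ to a projective variety is defined
on a big open set.

\no\emph{A bundle of projective lines.}--- The generic fibre of $p$ is the
normalization of $C$. So a general closed fibre $F$ is a smooth connected
curve on which $q^*L$ has degree $1$. Since $\theta$ induces a nonzero map
$\Omega^1_F\to q^*L^{-1}_{|F}$, we have $F\simeq\PP^1$.

Over a point of codimension at most one in $X$, the map $p$ is flat, and the
local rings of $P$ are normal of dimension at most two, hence Cohen--Macaulay.
These conditions are open and $p$ is proper. So there is a smooth big open set
$U$ on which $\sigma$ is defined and such that $P_U=p^{-1}(U)$ is
Cohen--Macaulay and flat over $U$. Every closed fibre over $U$ is then a
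Cohen--Macaulay curve with $\chi(\cO)=1$ on which $q^*L$ has degree $1$. As
each component has positive degree, the fibre is irreducible and generically
reduced. It is thus integral of arithmetic genus zero, so it is $\PP^1$.
Therefore $P_U\to U$ is a $\PP^1$-bundle, with a section $\Delta=\sigma(U)$.

\no\label{vertex}\emph{The vertex.}--- The dual $q^*L\to T_{P_U/U}$ of
$\theta$ vanishes along an effective divisor of degree $2-1=1$ on the fibres.
Write this divisor as $\Sigma+p^*G$, where $G$ is effective on $U$ and $\Sigma$
is a prime divisor mapping birationally to $U$. After replacing $U$ by a
smaller big open set, $\Sigma$ is the image of a section $\rho$. Both
$T_{P_U/U}$ and $\cO(\Sigma)$ restrict on $\Sigma$ to its normal bundle. Hence
\[
(q\rho)^*L\simeq\cO_U(-G).
\]
Any two closed points of $U\setminus G$ lie on an irreducible complete curve
contained in $U$: take a general complete intersection of large degree through
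them. On this curve $(q\rho)^*L$ has degree at most $0$, so $q\rho$ contracts
it, by the hypothesis on $L$. Therefore $q(\Sigma)$ is a single point $v$.

Since $n\ge2$, we may remove $v$ from $U$. As $q\sigma=\mathrm{id}$, the
sections $\Delta$ and $\Sigma$ are then disjoint.

\no\emph{Ampleness.}--- A line bundle on $P_U$ is determined by its degree on
the fibres and its restriction to any one section. Let $d>0$ be the degree of
$q^*A$ on the fibres. The bundles $q^*A$ and $q^*L^d$ are both trivial on
$\Sigma$, so they are isomorphic. Pulling back by $\sigma$ gives $A\simeq L^d$
on $U$, hence on $X$. So $L$ is ample.

\no\emph{The derivation.}--- In the same way, restriction to $\Sigma$ and to
$\Delta$ respectively shows that
\[
\cO(\Delta)\simeq q^*L,\qquad \cO(\Sigma)\simeq q^*L\otimes p^*L^{-1}.
\]
Let $\tau$ and $\omega$ be sections of these two bundles with divisors
$\Delta$ and $\Sigma$. The function $\sigma^*\omega$ is a nonzero constant,
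which we normalize to $1$. Let $R$ be the section ring of $L$. As $\tau$ and
$\omega$ are homogeneous coordinates on every fibre, each section of $q^*L^m$
on $P_U$ is uniquely a sum $\sum_{i=0}^mp^*(u_i)\,\omega^{m-i}\tau^i$ with
$u_i\in H^0(U,L^{m-i})=R_{m-i}$. For $s\in R_m$, define $\delta s\in R_{m-1}$
by the expansion
\[
q^*s=p^*(s)\,\omega^m+p^*(\delta s)\,\omega^{m-1}\tau+\cdots,
\]
whose first coefficient is found by restricting to $\Delta$. Since $q^*$ is
multiplicative, $\delta$ is a $k$-derivation of $R$ of degree $-1$.

Write $f\in K$ as a quotient of two elements of some $R_m$. If $\delta f=0$,
dividing the two expansions shows that $q^*f-p^*f$ vanishes to order at least
two along $\Delta$. Then $\theta\bigl(d(q^*f-p^*f)\bigr)=q^*\eta(df)$ vanishes
along $\Delta$, which means that $\eta(df)=0$. As $\eta\neq0$, it follows that
$\delta$ is nonzero on $K$. Proposition~\ref{cone} applies, and the theorem is
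proved.\qed

\no\emph{The smooth case.}--- Keep the notation of Proposition~\ref{cone}. If
$X$ is smooth, then $\Spec S$ is smooth at its vertex, so $S$ is a polynomial
ring on $n$ homogeneous generators. Suppose that one of them has degree $a$.
The point of $X$ where $y$ and the other generators vanish is a base point of
$L^m$ unless $a$ divides $m$. Since $L^m$ has no base point for all large $m$,
we get $a=1$. Thus $R$ is a polynomial ring on $n+1$ generators of degree one,
which proves the corollary.\qed

\end{document}
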